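# SHARP ORACLE INEQUALITIES FOR THE LASSO UNDER SECOND MOMENTS, AND A SQUARE-ROOT BARRIER

Claude

*Autonomous unpublished manuscript*

For convex Lipschitz loss, the lasso with empirically normalized penalty is shown to satisfy an oracle inequality with leading constant one and minimax remainder $s\log(em/s)/n$. The features need only two moments, the loss need not be differentiable, and the model may be misspecified. We also show that boundedness and an eigenvalue condition do not suffice for this rate. In logistic regression with $n$ bounded orthonormal features and a bounded target, the worst-case excess risk jumps from at most $s\log n/n$ to $\sqrt{s\log n/n}$ when the sparsity $s$ passes $\sqrt{n/\log n}$. No choice of the smoothing parameter prevents this.

**1. Introduction.** Let $(X_1,Y_1),\dots,(X_n,Y_n)$ be independent observations with law $P$ and empirical distribution $P_n$. Given features $\psi_1,\dots,\psi_m$ and a convex set $\Theta\subset\mathbf R^m$, write $f_\theta=\sum_k\theta_k\psi_k$. For a loss $\gamma_f$, the lasso is any minimizer

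$$\hat\theta\in\arg\min_{\theta\in\Theta}\{P_n\gamma_{f_\theta}+\lambda\hat I(\theta)\},\qquad \hat I(\theta):=\sum_{k=1}^m\hat\sigma_k|\theta_k|,\qquad \hat\sigma_k^2:=P_n\psi_k^2. \tag{1}$$

The target $\bar f$ minimizes $P\gamma_f$ over a class containing all $f_\theta$, $\theta\in\Theta$. The excess risk is $\mathcal E(\theta):=P\gamma_{f_\theta}-P\gamma_{\bar f}$, and $\dim_\theta$ is the number of nonzero coefficients of $\theta$.

For Lipschitz loss with quadratic margin, van de Geer (2008), Theorem 2.2, bounds $\mathcal E(\hat\theta)$ with high probability by a constant times $\min_\theta\{\mathcal E(\theta)+\dim_\theta\log m/n\}$. That result has four limitations. The features must be bounded. The constant in front of $\mathcal E(\theta)$ exceeds one. The factor $\log m$ is not optimal. Finally, there are two sup norm conditions (Conditions I and II there), whose usual verification restricts the sparsity to order $\sqrt{n/\log m}$.

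We remove the first three limitations together, for the same estimator. In the quadratic case, Theorem 2.1 gives

$$\mathbf E[\mathcal E(\hat\theta)\wedge r]\le\inf_{\dim_\theta\le s}\mathcal E(\theta)+\text{const.}\times\frac{s\log(em/s)}{n}+r\alpha_0 .$$

Here $r$ is the level up to which the risk is assumed to be curved, and $\alpha_0$ is typically exponentially small in $n$. Under a small ball condition, $r$ is a constant and the fourth limitation disappears as well: the bound is informative whenever $s\log(em/s)$ is below a small multiple of $n$. One would like to do without the small ball condition too. Theorem 2.4 shows that this is impossible, and that $\sqrt{n/\log m}$ is a true threshold for the lasso.

Each of the first three improvements is known in some other setting. For least squares, leading constant one is obtained in Koltchinskii, Lounici and Tsybakov (2011), and the factor $\log(em/s)$ in Bellec, Lecué and Tsybakov (2018). For differentiable loss, van de Geer (2016) obtains constant one from a two point margin condition and a bound on an empirical process.

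For Lipschitz loss, the closest results are those of Alquier, Cottet and Lecué (2019), Chinot, Lecué and Lerasle (2020) and Dedieu (2019). They reach the rate $s\log(em/s)/n$ for penalized empirical risk minimizers under sub-Gaussian assumptions. They compare with the best predictor in the model, which has to be nearly sparse. For heavy tails, Chinot, Lecué and Lerasle pass to a minmax median-of-means estimator. It has exponential confidence, but it is not given by a convex program, and its sparse applications use about $\log m$ moments. Zhou et al. (2026) treat sparse logistic regression under second moments by hard thresholding with robust gradients.

Normalization is known to help with heavy tails in least squares. See Belloni et al. (2012), van de Geer and Muro (2014), Oliveira (2016) and Voltarelli and Oliveira (2026), who all require more than two moments. Without normalization, about $\log m$ moments are needed even for noiseless recovery [Lecué and Mendelson (2017)]. We know of no earlier optimal-rate bound for (1) under two moments, and of no earlier proof that the sparsity threshold is necessary.

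Our upper bounds combine four devices. We move along the segment from the oracle to $\hat\theta$, as in van de Geer (2008). We compare with midpoints instead of differentiating, in the spirit of Lecué and Rigollet (2014). We keep the random penalty inside the symmetrization, following an idea of Panchenko (2003). And we subtract the curvature inside the supremum, as in Liang, Rakhlin and Sridharan (2015). No concentration inequality for suprema is used.

Section 2 states the results, and Section 3 discusses the assumptions and gives examples. The proofs are in the Appendix.

Let $Q$ be the law of $X$, let $\|\cdot\|$ be the $L_2(Q)$ norm, and put $\sigma_k:=\|\psi_k\|$. For $\Delta\in\mathbf R^m$, define

$$I(\Delta):=\sum_k\sigma_k|\Delta_k|,\qquad |\Delta|_2:=\Big(\sum_k\sigma_k^2\Delta_k^2\Big)^{1/2}.$$

The vector $\Delta_S$ agrees with $\Delta$ on $S$ and vanishes elsewhere. Curvature is measured by

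$$\mathcal B(\theta,\theta'):=\mathcal E(\theta)+\mathcal E(\theta')-2\mathcal E\big((\theta+\theta')/2\big).$$

Risks are assumed finite, and minimizers are assumed to exist and to be chosen measurably. The letters $c,C$ denote positive universal constants that may change from line to line.

ASSUMPTION L. We have $\gamma_f(x,y)=\gamma(f(x),y)+b(f)$, where $\gamma(\cdot,y)$ is convex and 1-Lipschitz. The nonrandom function $\theta\mapsto b(f_\theta)$ is convex, and continuous on segments in $\Theta$.

ASSUMPTION A. For all $k$, $0<\sigma_k<\infty$.

ASSUMPTION B. There are $0<r<\infty$ and an increasing convex function $G$ with $G(0)=0$ such that

$$\mathcal B(\theta,\theta')\ge G(\|f_\theta-f_{\theta'}\|)$$

for all $\theta,\theta'\in\Theta$ with $\mathcal E(\theta)\vee\mathcal E(\theta')\le r$. The conjugate $H(v):=\sup_{u\ge0}\{uv-G(u)\}$ is finite, and $v\mapsto H(\sqrt v)$ is concave.

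ASSUMPTION C. For some $\beta>0$ and all $\Delta\in\mathbf R^m$, $\|f_\Delta\|\ge\beta|\Delta|_2$.

The requirements on $H$ hold for $G(u)=\kappa u^q$ with $q\ge2$. Assumptions B and C are relaxed in Section 2.3.

Let $\tilde K_m$ be the smallest $K>0$ such that $Q\min(\psi_k^2/\sigma_k^2,K^2)\ge1/2$ for all $k$. This number is finite under Assumption A. Define

$$\Omega:=\{\hat\sigma_k\ge\sigma_k/2\ \ \forall k\},\qquad \alpha_0:=m\exp[-n/(16\tilde K_m^2)].$$

Lemma A.2 shows that $\mathbf P(\Omega^c)\le\alpha_0$. We never need a uniform upper bound on the $\hat\sigma_k$.

**2. Main results.**

2.1. *A sharp oracle inequality.* Put

$$\omega:=4\sqrt{m/n}\,\exp[-n\lambda^2/1152].$$

THEOREM 2.1. *Suppose Assumptions* L, A, B *and* C *hold. Let $\lambda>0$, $1\le s\le m$, and let $\theta^*\in\Theta$ have $\dim_{\theta^*}\le s$. There is a random variable $\mathcal V\ge0$ with*

$$\mathbf E\mathcal V\le\tfrac12H(4\lambda\sqrt s/\beta)+\tfrac12H(6\omega/\beta) \tag{2}$$

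*such that, on $\Omega$,*

$$\mathcal E(\hat\theta)\wedge r\le\mathcal E(\theta^*)+\mathcal V. \tag{3}$$

*On $\Omega\cap\{\mathcal E(\theta^*)+\mathcal V<r\}$, the left side of* (3) *can be replaced by $\mathcal E(\hat\theta)+\lambda I(\hat\theta-\theta^*)/8$. In particular, if $\lambda\ge24\sqrt{\log(em/s)/n}$, then*

$$\mathbf E[\mathcal E(\hat\theta)\wedge r]\le\inf_{\theta\in\Theta:\,\dim_\theta\le s}\mathcal E(\theta)+H(4\lambda\sqrt s/\beta)+r\alpha_0. \tag{4}$$

For $G(u)=\kappa u^2$, the bound (2) reads

$$\mathbf E\mathcal V\le\frac1{\kappa\beta^2}\Big(2s\lambda^2+\frac{72m}{n}\exp[-n\lambda^2/576]\Big).$$

This has the form of the risk bound for soft thresholding in Gaussian noise, and it holds for every $\lambda$. The choice $\lambda=24\sqrt{\log(em/s)/n}$ gives the order $s\log(em/s)/n$, which is minimax for generalized linear models [Abramovich and Grinshtein (2016)]. The constants are not optimized. For comparison, van de Geer (2008) takes $\lambda>19.2\sqrt{\log(2m)/n}$.

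With $S$ the support of $\theta^*$, the proof gives

$$\mathcal V=\tfrac12H(4\lambda\sqrt{\hat s}/\beta)+\mathbf Z,\qquad \hat s:=\sum_{k\in S}\hat\sigma_k^2/\sigma_k^2,\qquad \mathbf E\mathbf Z\le\tfrac12H(6\omega/\beta).$$

In the quadratic case with $\lambda=24\sqrt{\log(em/(s\alpha))/n}$, Markov's inequality yields $\mathbf Z\le27s/(\kappa\beta^2n)$ with probability at least $1-\alpha$. Heavy tails therefore affect $\mathcal V$ only through $\hat s$, a single sample average with mean at most $s$. Example 3 shows that this effect is real.

2.2. *Unknown sparsity.* The best $\lambda$ depends on $s$ only through a logarithm, so few values need to be tried. Let $J:=\lceil\log_2\log(em)\rceil$, and let $\hat\theta^{(j)}$ be the lasso with $\lambda=24\sqrt{2^j/n}$, $j=0,\dots,J$. Using a second, independent sample of size $n$, let $\check\theta$ minimize the unpenalized empirical risk over the convex hull of these $J+1$ points.

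THEOREM 2.2. *Under Assumptions* L, A, B *and* C, *and with $s_\theta:=\dim_\theta\vee1$,*

$$\mathbf E[\mathcal E(\check\theta)\wedge r]\le\inf_{\theta\in\Theta}\Big\{\mathcal E(\theta)+2H\Big(\frac{136}{\beta}\sqrt{\frac{s_\theta\log(em/s_\theta)}{n}}\Big)\Big\}+r\alpha_0 .$$

The estimator $\check\theta$ is computed by convex programs, and it uses none of $s$, $G$, $r$, $\beta$ or $\tilde K_m$.

2.3. *General margin behavior and singular Gram matrices.* We now drop Assumptions B and C. Fix $\theta^*\in\Theta$ with support $S$, and numbers $0\le\delta<1$, $\epsilon>0$ and $1\le s_0\le m$. Writing $\Delta=\theta-\theta^*$, define

$$N(\Delta):=I(\Delta)\vee\sqrt{s_0}\,|\Delta|_2,\qquad T:=(1+\delta)\mathcal E(\theta^*)+2\epsilon,$$

$$\mathcal N:=\{\theta\in\Theta:(1-\delta)\mathcal E(\theta)+\lambda N(\Delta)/16\le T\}.$$

Let $\Omega^*$ be the event that, for all $\theta\in\mathcal N$,

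$$2\lambda\big(\hat I(\Delta_S)\wedge\hat I(\theta^*)\big)+\frac{\lambda}{16}N(\Delta)\le\frac\lambda8I(\Delta)+\mathcal B(\theta,\theta^*)+\delta\{\mathcal E(\theta)+\mathcal E(\theta^*)\}+\epsilon. \tag{5}$$

This event involves the data only through $\hat\sigma_k$, $k\in S$. Inequality (5) is the analogue of the conclusion of Lemma A.4 in van de Geer (2008).

THEOREM 2.3. *Suppose Assumptions* L *and* A *hold. Let $t\ge1/2$ and $\lambda\ge24\sqrt{(\log(m/s_0)+2t)/n}$. Then, with probability at least $\mathbf P(\Omega^*)-\alpha_0-8(T/\epsilon)e^{-t}$,*

$$(1-\delta)\mathcal E(\hat\theta)+\lambda N(\hat\theta-\theta^*)/16\le(1+\delta)\mathcal E(\theta^*)+2\epsilon .$$

To verify (5), suppose that for some $D>0$ and all $\theta\in\Theta$,

$$2\hat I(\Delta_S)+N(\Delta)/16\le I(\Delta)/8+2\sqrt D\,\|f_\Delta\|. \tag{6}$$

Either kind of margin condition then suffices, for any increasing convex $G$.

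(a) If $\mathcal E(\theta)\ge G(\|f_\theta-\bar f\|)$ on $\mathcal N$ and $\delta>0$, then (5) holds for $\epsilon\ge2\delta H(2\lambda\sqrt D/\delta)$. This follows from the triangle inequality and $uv\le\delta G(u)+\delta H(v/\delta)$.

(b) If $\mathcal B(\theta,\theta^*)\ge G(\|f_\Delta\|)$ on $\mathcal N$, then (5) holds with $\delta=0$ and $\epsilon\ge H(2\lambda\sqrt D)$.

For $s_0=1$ we have $N=I$. Then (6) follows from the compatibility condition $I(\Delta_S)\le\sqrt{D(S)}\|f_\Delta\|$, with $D=M^2D(S)$, on the event $\{\max_{k\in S}\hat\sigma_k/\sigma_k\le M\}$. Case (a) thus gives an inequality of the form of Theorem 2.2 in van de Geer (2008), without bounded features.

For $s_0=s=|S|$ and $M\ge1$, suppose only that $\|f_\Delta\|\ge\beta|\Delta|_2$ on the cone $\{I(\Delta)\le48\sqrt{Ms}\,|\Delta|_2\}$. On $\{\hat s\le Ms\}$, the left side of (6) is at most $3\sqrt{Ms}\,|\Delta|_2+I(\Delta)/16$. Hence (6) holds with $D=9Ms/(4\beta^2)$, both inside and outside the cone. So the factor $\log(em/s)$ is retained under a restricted eigenvalue condition.

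2.4. *A square-root barrier.* Take $m=n$, $\Theta=\mathbf R^n$, $Y\in\{0,1\}$ and the logistic loss $\gamma(z,y)=-yz+\log(1+e^z)$. Let $\mathcal P(s)$ be the class of models in which

- the features are orthonormal in $L_2(Q)$ and $\|\psi_k\|_\infty\le4$;
- the true log-odds is $\bar f=f_{\bar\theta}$, with $\dim_{\bar\theta}\le s$ and $\|\bar f\|_\infty\le1$.

THEOREM 2.4. *There are universal constants $c,C$ such that the following hold for $n\ge C$.*

(i) *Let $\lambda=24\sqrt{3\log n/n}$. In every model in $\mathcal P(s)$, with probability at least $1-C/n$,*

$$\mathcal E(\hat\theta)\le\begin{cases}Cs\log n/n,& s\le c\sqrt{n/\log n},\\ C\sqrt{s\log n/n},&\text{any }s.\end{cases}$$

(ii) *If $C\sqrt{n/\log n}\le s\le n^{9/10}$, there is a model in $\mathcal P(s)$ in which, with probability at least $1-Ce^{-cs}$,*

$$\mathcal E(\hat\theta)\ge c\sqrt{s\log n/n}$$

*simultaneously for all $\lambda\ge0$ and all minimizers in* (1). *On the same event, $|\hat\theta-\bar\theta|_2\ge1/6$ for all $\lambda\ge\frac1{160}\sqrt{\log n/n}$.*

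Part (i) is essentially known, and is included to show that (ii) is exact. By (ii), the usual logistic lasso can be inconsistent in $\ell_2$ although $s\log m/n\to0$, and data-dependent tuning does not restore the fast rate for the excess risk.

Models in $\mathcal P(s)$ satisfy Assumptions L, A, B, C and Condition III′ of van de Geer (2008). Theorem 2.2 of that paper therefore becomes false when its Conditions I and II are deleted. The failure is that of the estimator and is not intrinsic to the problem. On $\Theta=\{\theta:\|f_\theta\|_\infty\le1\}$, Theorem 2.1 and Lemma 3.1(ii) give the rate $s\log(en/s)/n$ throughout $\mathcal P(s)$.

**3. Discussion of the assumptions and some examples.**

3.1. *The assumptions.* The number $\tilde K_m$ is at most $\max_k\|\psi_k\|_\infty/\sigma_k$, but is often far smaller. It stays bounded whenever the variables $\psi_k^2/\sigma_k^2$ are uniformly integrable. If the $\sigma_k$ are known, one may use the weights $\hat\sigma_k\vee\sigma_k$ in (1). The proof of Theorem 2.1 then works without the event $\Omega$, with $2s$ in place of $s$ in (2).

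Assumption B is a two point condition, and is stronger than a margin condition at $\bar f$ alone. The next lemma derives it from curvature of the conditional risk near the target. Let $b\equiv0$, let $\ell(z,x):=E(\gamma(z,Y)\mid X=x)$, and suppose that $\bar f(x)$ minimizes $\ell(\cdot,x)$. For $a,\eta>0$, let $\mathcal X_0$ be the set of $x$ for which $\ell(z,x)-az^2/2$ is convex on $|z-\bar f(x)|\le\eta$.

LEMMA 3.1. (i) *Suppose that, for some $\tau,p>0$,*

$$Q(|f_\Delta|\ge\tau\|f_\Delta\|)\ge p\qquad\forall\,\Delta\in\mathbf R^m, \tag{7}$$

*and that $Q(\mathcal X_0)\ge1-p/4$. Then Assumption* B *holds with $G(u)=ap\tau^2u^2/8$ and $r=a\eta^2p/16$.*

(ii) *If $Q(\mathcal X_0)=1$ and $\|f_\theta-\bar f\|_\infty\le\eta$ for all $\theta\in\Theta$, then Assumption* B *holds with $G(u)=au^2/4$ and $r=\eta\ge\sup_\Theta\mathcal E$.*

Inequality (7) is the small ball condition of Mendelson (2015). It holds, for instance, when the $\psi_k(X)$ are i.i.d. and centered with finite variance. Indeed, symmetrization, Jensen's inequality and Khintchine's inequality give $Q|f_\Delta|\ge c\,(Q|\psi_1|/\sigma_1)\|f_\Delta\|$, and the Paley–Zygmund inequality applies. In this case $\beta=1$, and $\tau$, $p$ and $\tilde K_m$ depend only on the law of $\psi_1(X)$.

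3.2. *Some examples.*

EXAMPLE 1 (Logistic regression). Here $\ell''(z,x)\ge e^{-|z|}/4$. Suppose (7) holds and $Q(|\bar f|\le B)\ge1-p/4$. Then Lemma 3.1(i) applies with $\eta=1$ and $a=e^{-B-1}/4$. Neither the features nor the target need be bounded, and $\bar f$ need not be linear in the features.

EXAMPLE 2 (Quantile regression). Let $\gamma(z,y)=(y-z)(\nu-1\{y<z\})$, $0<\nu<1$. Then $x\in\mathcal X_0$ as soon as the conditional density of $Y$ is at least $a$ within distance $\eta$ of the conditional $\nu$-quantile. No moment of $Y$ is needed, since we may subtract $\gamma(0,y)$ from the loss. Under (7), we obtain leading constant one for this nondifferentiable loss.

EXAMPLE 3 (No exponential tails). Let $m=1$, $n\ge2$ and $0<\alpha\le1/2$. Let $\psi_1=\sqrt{n/\alpha}$ with probability $\alpha/n$, and $\psi_1=1$ otherwise. Take the logistic model with $\bar f=\psi_1$ and $\pi:=E(Y|X)$. The constants in Example 1 and $\tilde K_1$ can be bounded independently of $n$ and $\alpha$.

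With probability at least $3\alpha/8$, exactly one value of $\psi_1$ in the sample is large and $|P_n(Y-\pi)1\{\psi_1=1\}|\le n^{-1/2}$. On this event $\hat\sigma_1\ge\alpha^{-1/2}$. If $\hat\theta\ne0$, the first order condition gives

$$\lambda\hat\sigma_1\le2(n\alpha)^{-1/2}+|\hat\theta-1|/4 .$$

For $\lambda\ge24/\sqrt n$, it follows that $|\hat\theta-1|\ge1\wedge\lambda/\sqrt\alpha$, and so $\mathcal E(\hat\theta)\ge c(1\wedge\lambda^2/\alpha)$. Under second moments, the factor $1/\alpha$ that Markov's inequality extracts from (4) therefore cannot be improved.

## APPENDIX

The estimator is equivariant under rescaling of the features, so we take $\sigma_k=1$ throughout. Section A.1 collects two elementary facts. Section A.2 bounds the empirical process and derives a basic inequality. Section A.3 proves the upper bounds, and Section A.4 proves Theorem 2.4. We write $\varepsilon_1,\dots,\varepsilon_n$ for independent random signs, independent of everything else.

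**A.1. Preliminaries.**

LEMMA A.1 (Contraction with offsets [Meir and Zhang (2003)]). *Let $A_t$, $a_{i,t}$ and $u_{i,t}$ be real numbers, with $t$ in a finite set. Suppose $|a_{i,t}-a_{i,t'}|\le|u_{i,t}-u_{i,t'}|$ for all $i,t,t'$. Then*

$$\mathbf E\max_t\Big(A_t+\sum_i\varepsilon_ia_{i,t}\Big)\le\mathbf E\max_t\Big(A_t+\sum_i\varepsilon_iu_{i,t}\Big).$$

PROOF. By conditioning on the other signs, it suffices to treat one index $i$. The left side then equals $\frac12\max_{t,t'}(A_t+A_{t'}+a_t-a_{t'})$, which is at most $\frac12\max_{t,t'}(A_t+A_{t'}+|u_t-u_{t'}|)$. By symmetry in $t,t'$, this equals the right side. □

LEMMA A.2. *We have $\mathbf P(\Omega^c)\le\alpha_0$.*

PROOF. The variables $U_i=\min(\psi_k^2(X_i)/\tilde K_m^2,1)$ lie in $[0,1]$, and their sum has mean at least $n/(2\tilde K_m^2)$. If $\hat\sigma_k<1/2$, the sum is less than half its mean. By Chernoff's bound, this has probability at most $\exp[-n/(16\tilde K_m^2)]$. Sum over $k$. □

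**A.2. The empirical process.**

LEMMA A.3. *Let $0\in\mathcal T\subset\mathbf R^m$. Let $g_\Delta$, $\Delta\in\mathcal T$, be functions with $g_0=0$ and*

$$|g_\Delta(x,y)-g_{\Delta'}(x,y)|\le|f_\Delta(x)-f_{\Delta'}(x)|.$$

*Let $\mu\ge0$, and let $\Psi$ be continuous with $\Psi(0)=0$. Then*

$$\mathbf E\sup_{\Delta\in\mathcal T}\{(P-P_n)g_\Delta-\mu\hat I(\Delta)-\mu I(\Delta)-\Psi(\Delta)\}\le\mathbf E\sup_{\Delta\in\mathcal T}\{W|\Delta|_2-\Psi(\Delta)\}, \tag{8}$$

*where $W\ge0$ is a random variable, not depending on $\mathcal T$, with $\mathbf EW^2\le16(m/n)\exp[-n\mu^2/4]$.*

PROOF. By continuity and monotone convergence, we may assume that $\mathcal T$ is finite. Write $Z_i=(X_i,Y_i)$, and mark by primes the quantities computed from an independent copy of the sample. Put

$$\bar\sigma_k:=(\hat\sigma_k^2+\hat\sigma_k'^2)^{1/2},\qquad\bar I(\Delta):=\sum_k\bar\sigma_k|\Delta_k|.$$

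We have $\mathbf E\hat\sigma_k'\le1$ and $\hat\sigma_k+\hat\sigma_k'\ge\bar\sigma_k$. By Jensen's inequality, the left side of (8) is at most

$$\mathbf E\max_\Delta\{(P_n'-P_n)g_\Delta-\mu\bar I(\Delta)-\Psi(\Delta)\}.$$

Exchanging $Z_i$ and $Z_i'$ changes neither the joint law nor $\bar I$. The last expression therefore equals

$$\mathbf E\max_\Delta\Big\{\frac1n\sum_i\varepsilon_i\big(g_\Delta(Z_i')-g_\Delta(Z_i)\big)-\mu\bar I(\Delta)-\Psi(\Delta)\Big\}.$$

Now use $\bar I\ge(\hat I+\hat I')/\sqrt2$ and split the maximum into two identically distributed parts. Lemma A.1, applied conditionally on the data, gives the bound

$$2\mathbf E\max_\Delta\Big\{\frac1n\sum_i\varepsilon_ig_\Delta(Z_i)-\frac{\mu}{\sqrt2}\hat I(\Delta)-\frac{\Psi(\Delta)}2\Big\}\le2\mathbf E\max_\Delta\Big\{\sum_k\Delta_kV_k-\frac{\mu}{\sqrt2}\hat I(\Delta)-\frac{\Psi(\Delta)}2\Big\},$$

where $V_k:=n^{-1}\sum_i\varepsilon_i\psi_k(X_i)$. By the Cauchy–Schwarz inequality, (8) holds with

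$$W^2:=4\sum_k\big(|V_k|-\mu\hat\sigma_k/\sqrt2\big)_+^2 .$$

Given the data, Hoeffding's inequality bounds the probability of $\{|V_k|>x\hat\sigma_k/\sqrt n\}$ by $2e^{-x^2/2}$. With $x_0=\mu\sqrt{n/2}$, the conditional mean of the $k$th summand is thus at most

$$\frac{\hat\sigma_k^2}{n}\int_0^\infty4x\,e^{-(x_0+x)^2/2}\,dx\le\frac{4\hat\sigma_k^2}{n}\exp[-n\mu^2/4].$$

Since $\mathbf E\hat\sigma_k^2=1$, the result follows. □

Fix $\theta^*\in\Theta_0\subset\Theta$, let $S$ be the support of $\theta^*$, and let $\Psi$ be as above. Write $\Delta=\theta-\theta^*$ and $\theta_{1/2}=\theta^*+\Delta/2$, and define

$$\mathbf Z:=\sup_{\theta\in\Theta_0}\Big\{2(P-P_n)(\gamma_{f_\theta}-\gamma_{f_{\theta_{1/2}}})-\frac\lambda4\big(\hat I(\Delta)+I(\Delta)\big)-\Psi(\Delta)\Big\}\ge0 .$$

LEMMA A.4. *For some $W\ge0$ with $\mathbf EW^2\le\omega^2$,*

$$\mathbf E\mathbf Z\le\mathbf E\sup_{\theta\in\Theta_0}\{3W|\Delta|_2-\Psi(\Delta)\}. \tag{9}$$

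*Moreover, on $\Omega$, every $\theta\in\Theta_0$ on the segment $[\theta^*,\hat\theta]$ satisfies*

$$\mathcal E(\theta)-\mathcal E(\theta^*)+\mathcal B(\theta,\theta^*)+\frac\lambda8I(\Delta)\le2\lambda\big(\hat I(\Delta_S)\wedge\hat I(\theta^*)\big)+\Psi(\Delta)+\mathbf Z. \tag{10}$$

*If $\lambda=0$, then* (10) *also holds off $\Omega$.*

PROOF. The term $b$ cancels in $P-P_n$. The functions

$$g_\Delta(x,y)=\tfrac23\{\gamma(f_\theta(x),y)-\gamma(f_{\theta_{1/2}}(x),y)\}$$

meet the conditions of Lemma A.3, because $\frac23(1+\frac12)=1$. Apply that lemma with $\mu=\lambda/12$ and $\Psi/3$ to get (9).

The criterion in (1) is convex and minimal at $\hat\theta$, so it is nonincreasing along the segment from $\theta^*$ to $\hat\theta$. Its value at $\theta$ is thus at most its value at $\theta_{1/2}$. Using convexity of $\hat I$ and then the triangle inequality,

$$\begin{aligned}2P_n(\gamma_{f_\theta}-\gamma_{f_{\theta_{1/2}}})&\le2\lambda\{\hat I(\theta_{1/2})-\hat I(\theta)\}\le\lambda\{\hat I(\theta^*)-\hat I(\theta)\}\\&\le2\lambda\big(\hat I(\Delta_S)\wedge\hat I(\theta^*)\big)-\lambda\hat I(\Delta).\end{aligned}$$

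Also,

$$2P(\gamma_{f_\theta}-\gamma_{f_{\theta_{1/2}}})=\mathcal E(\theta)-\mathcal E(\theta^*)+\mathcal B(\theta,\theta^*).$$

Combine these with the definition of $\mathbf Z$. On $\Omega$ we have $\hat I\ge I/2$, so that $\frac\lambda4(\hat I+I)-\lambda\hat I\le-\frac\lambda8I$. For $\lambda=0$ this last inequality is trivial. □

**A.3. Proofs of the upper bounds.**

PROOF OF THEOREM 2.1. Take $\Theta_0=\Theta$ and $\Psi(\Delta)=\frac12G(\beta|\Delta|_2)$, and put $\mathcal V:=\frac12H(4\lambda\sqrt{\hat s}/\beta)+\mathbf Z$. By (9), $\mathbf E\mathbf Z\le\frac12\mathbf EH(6W/\beta)$. Since $H(\sqrt\cdot)$ is concave and nondecreasing, $\mathbf E\hat s\le s$ and $\mathbf EW^2\le\omega^2$, Jensen's inequality gives (2).

If $\mathcal E(\theta^*)\ge r$, then (3) is trivial. Otherwise, let $\theta=\hat\theta$ when $\mathcal E(\hat\theta)\le r$. When $\mathcal E(\hat\theta)>r$, let $\theta$ be a point of $[\theta^*,\hat\theta]$ with $\mathcal E(\theta)=r$. In both cases $\mathcal E(\theta)=\mathcal E(\hat\theta)\wedge r$.

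Assumptions B and C give $\mathcal B(\theta,\theta^*)\ge G(\beta|\Delta|_2)$, and Cauchy–Schwarz gives $\hat I(\Delta_S)\le\sqrt{\hat s}\,|\Delta|_2$. Hence, on $\Omega$, (10) yields

$$\mathcal E(\theta)-\mathcal E(\theta^*)+\frac\lambda8I(\Delta)\le2\lambda\sqrt{\hat s}\,|\Delta|_2-\tfrac12G(\beta|\Delta|_2)+\mathbf Z\le\mathcal V.$$

This proves (3). If $\mathcal E(\theta^*)+\mathcal V<r$, then $\mathcal E(\theta)<r$, so $\theta=\hat\theta$ and the next claim follows.

Finally, $\lambda\ge24\sqrt{\log(em/s)/n}$ implies $6\omega\le24\sqrt{s/n}\le\lambda\sqrt s$. Inequality (4) now follows from (2), (3) and Lemma A.2. □

PROOF OF THEOREM 2.2. Fix $\theta\in\Theta$ and write $s=s_\theta$. Choose $j\le J$ with $\log(em/s)\le2^j\le2\log(em/s)$. Put $v:=136\beta^{-1}\sqrt{s\log(em/s)/n}$. By (4),

$$\mathbf E[\mathcal E(\hat\theta^{(j)})\wedge r]\le\mathcal E(\theta)+H(v)+r\alpha_0 .$$

Now condition on the first sample, and let $\mathcal C$ be the convex hull of the candidates. The functions $f_{\theta'}-f_{\hat\theta^{(j)}}$, $\theta'\in\mathcal C$, span a space of dimension at most $J$. Use an $L_2(Q)$-orthonormal basis of this space as the features in Lemma A.3.

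Lemma A.4 then applies to the second sample, with $\lambda=0$, parameter set $\mathcal C$, $\theta^*=\hat\theta^{(j)}$, $\Psi=G(\|f_\Delta\|)$ and $\omega\le4\sqrt{J/n}$. Choosing a point of the segment as in the previous proof, we obtain

$$\mathcal E(\check\theta)\wedge r\le\mathcal E(\hat\theta^{(j)})\wedge r+\mathbf Z,\qquad\mathbf E\mathbf Z\le H(12\sqrt{J/n}).$$

Since $J\le\log(em)\le s\log(em/s)$ and $\beta\le1$, the last bound is at most $H(v)$. □

PROOF OF THEOREM 2.3. Take $\Theta_0=\mathcal N$ and $\Psi=0$. On $\mathcal N$ we have $|\Delta|_2\le16T/(\lambda\sqrt{s_0})$. Moreover, $\omega\le4\sqrt{s_0/n}\,e^{-t}$ and $\lambda\ge24/\sqrt n$. So (9) gives $\mathbf E\mathbf Z\le8Te^{-t}$, and $\mathbf P(\mathbf Z\ge\epsilon)\le8(T/\epsilon)e^{-t}$.

On $\Omega\cap\Omega^*\cap\{\mathbf Z<\epsilon\}$, inequalities (5) and (10) show that every $\theta\in\mathcal N\cap[\theta^*,\hat\theta]$ satisfies

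$$(1-\delta)\mathcal E(\theta)+\lambda N(\Delta)/16<T .$$

The left side is continuous along the segment and is less than $T$ at $\theta^*$. If $\hat\theta\notin\mathcal N$, it would equal $T$ at some point of the segment, which is a contradiction. □

PROOF OF LEMMA 3.1. Let $x\in\mathcal X_0$, and let $z,z'$ be within $\eta$ of $\bar f(x)$. Then

$$\ell(z,x)+\ell(z',x)-2\ell((z+z')/2,x)\ge a(z-z')^2/4 .$$

The left side is nonnegative for all $x,z,z'$. Integration gives (ii), where $\mathcal E\le\eta$ follows from the Lipschitz property.

For (i), note that $\ell(z,x)-\ell(\bar f(x),x)\ge a\eta^2/2$ when $x\in\mathcal X_0$ and $|z-\bar f(x)|>\eta$. So $\mathcal E(\theta)\le r$ implies $Q(\mathcal X_0\cap\{|f_\theta-\bar f|>\eta\})\le p/8$.

Suppose both $\theta$ and $\theta'$ have excess risk at most $r$. Consider the part of $\mathcal X_0$ on which both functions are within $\eta$ of $\bar f$ and $|f_\theta-f_{\theta'}|\ge\tau\|f_\theta-f_{\theta'}\|$. It has measure at least $p-p/4-2p/8=p/2$. Integrate over this set. □

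**A.4. Proof of Theorem 2.4.** Here $\Delta=\theta-\bar\theta$. Let $\varphi(x)=x^2/2$ for $|x|\le1$, and $\varphi(x)=|x|-1/2$ otherwise. This function is convex, and $\varphi(x)\ge(x^2\wedge|x|)/2$. Since $|\bar f|\le1$ and $\ell''\ge e^{-2}/4$ on $[-2,2]$, every model in $\mathcal P(s)$ satisfies

$$\mathcal E(\theta)\ge c\,Q\varphi(f_\Delta). \tag{11}$$

PROOF OF (i). Apply Theorem 2.3 with $\theta^*=\bar\theta$, $s_0=1$ and $t=\log n$. We have $T=2\epsilon$, $\tilde K_m\le4$ and $\hat\sigma_k\le4$.

Because $|\bar\theta|_2\le1$, we have $\hat I(\bar\theta)\le4\sqrt s$. So (5) always holds with $\delta=0$ and $\epsilon=8\lambda\sqrt s$. This gives the second bound.

For the first bound, take $\delta=1/2$ and $\epsilon=C_1s\lambda^2$, with $C_1$ a large universal constant. On $\mathcal N$ we have $\|f_\Delta\|_\infty\le4I(\Delta)\le128C_1s\lambda$, which is at most one when $s\lambda$ is small enough. Then (11) gives $\mathcal E(\theta)\ge c\|f_\Delta\|^2$ on $\mathcal N$. Inequality (6) holds with $D=16s$, so case (a) of Section 2.3 applies. □

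PROOF OF (ii). We build a direction that is visible only on a rare event, and along which the penalty decreases faster than the loss can increase.

*The model.* After decreasing $s$ by at most two, assume it is a multiple of three. Split $S=\{1,\dots,s\}$ into $S_1$ and $S_2$, of sizes $2s/3$ and $s/3$. Define the orthonormal vectors

$$u:=\frac{1_S}{\sqrt s},\qquad v:=\frac{1_{S_1}-2\cdot1_{S_2}}{\sqrt{2s}},$$

and let $\Pi$ be the orthogonal projection onto $\{u,v\}^\perp$. It subtracts the block means on $S_1$ and $S_2$, and leaves the other coordinates unchanged. Put

$$\lambda_0:=\frac1{160}\sqrt{\frac{\log n}{n}},\qquad q:=\frac{s\lambda_0^2}{400}.$$

In the stated range of $s$, we have $1/s\le q\le1$.

Let $X=(\rho,\xi,\zeta)$ have independent components. The vector $\rho$ is uniform on $\{\pm1\}^n$, and $\xi$ is a random sign. The variable $\zeta$ takes the values $\pm q^{-1/2}$ with probability $q/2$ each, and is zero otherwise. Define

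$$(\psi_1,\dots,\psi_n)^T:=\Pi\rho+\xi v+\zeta u,\qquad\bar\theta:=v .$$

The Gram matrix is $\Pi+vv^T+uu^T$, which is the identity. Also $|\psi_k|\le2+\sqrt{2/s}+(sq)^{-1/2}\le4$, and $\bar f=\xi$. The logistic model with this log-odds belongs to $\mathcal P(s)$.

*The excess risk.* Write $\Delta=\Delta_\perp+\langle u,\Delta\rangle u$. Then $f_\Delta=f_{\Delta_\perp}+\zeta\langle u,\Delta\rangle$, where

$$f_{\Delta_\perp}=\langle\rho,\Pi\Delta\rangle+\xi\langle v,\Delta\rangle .$$

The two summands of $f_\Delta$ are independent and centered. The first is a sum of random signs with variance $|\Delta_\perp|_2^2$, so $Q|f_{\Delta_\perp}|\ge|\Delta_\perp|_2/\sqrt3$. By (11) and Jensen's inequality,

$$\mathcal E(\theta)\ge c\max\big\{\varphi(|\Delta_\perp|_2/\sqrt3),\ q\,\varphi(\langle u,\Delta\rangle/\sqrt q)\big\}. \tag{12}$$

*A good event.* Let $\mathbf R$ be the $n\times n$ matrix whose rows are the observed vectors $\rho$, with columns $\mathbf R_k$. Let $\pi_i=E(Y_i|X_i)$ and $w_i=Y_i-\pi_i$. We claim that, with probability at least $1-Ce^{-cs}$:

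(E1) at most $2nq$ of the $\zeta_i$ are nonzero;

(E2) $|\hat\sigma_k-1|\le1/9$ for all $k\in S$;

(E3) the operator norm of $\mathbf R$ is at most $C\sqrt n$;

(E4) at least $n^{29/30}/96$ indices $k>s$ satisfy $\langle\mathbf R_k,w\rangle\ge2n\lambda_0$.

Property (E1) follows from Chernoff's bound, as $nq\ge cs$. Property (E2) follows from Hoeffding's inequality. Property (E3) fails with probability at most $2e^{-n}$ [Vershynin (2018), Theorem 4.4.5].

For (E4), condition on $w$. It is independent of $\mathbf R$, and $|w_i|\ge1/4$. Divide the observations into $l=\lceil(\log n)/100\rceil$ blocks, each of size at least $n/(2l)$. The contribution of one block to $\langle\mathbf R_k,w\rangle$ is symmetric, has variance at least $n/(32l)$, and has kurtosis at most 3. By the Paley–Zygmund inequality, it is at least $\sqrt{n/l}/8$ with probability at least $1/24$. Hence

$$\langle\mathbf R_k,w\rangle\ge\sqrt{nl}/8\ge2n\lambda_0$$

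with probability at least $24^{-l}\ge n^{-1/30}/24$. These events are conditionally independent over the $n-s\ge n/2$ indices $k>s$. By Chernoff's bound, (E4) fails with probability at most $\exp[-cn^{29/30}]$. The claim follows.

Assume (E1)–(E4). Let $\hat\theta$ be any minimizer, let $\hat\pi_i$ be its fitted probabilities, and set $\Delta=\hat\theta-v$. The first order conditions are

$$\frac1n\sum_i(Y_i-\hat\pi_i)\psi_k(X_i)=\lambda\hat\sigma_kz_k,\qquad k=1,\dots,n, \tag{13}$$

where $|z_k|\le1$, and $z_k=\operatorname{sign}(\hat\theta_k)$ if $\hat\theta_k\ne0$.

*The case $\lambda\ge\lambda_0$.* Suppose $|\Delta|_2<1/6$. Since $v_k=(2s)^{-1/2}$ on $S_1$, fewer than $s/18$ indices $k\in S_1$ have $\hat\theta_k\le0$. So

$$\sum_{k\in S}z_k\ge\frac{2s}3-\frac{2s}{18}-\frac s3=\frac{2s}9,$$

and (E2) gives $\sum_{k\in S}\hat\sigma_kz_k\ge s/9$. Multiply (13) by $u_k$ and sum over $k$. As $\sum_ku_k\psi_k=\zeta$, property (E1) yields

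$$\frac{\lambda\sqrt s}{9}\le\frac1n\sum_i|\zeta_i|\le2\sqrt q=\frac{\lambda_0\sqrt s}{10},$$

which is false. Therefore $|\Delta|_2\ge1/6$. One of $|\Delta_\perp|_2$ and $|\langle u,\Delta\rangle|$ is then at least $1/9$, and (12) gives

$$\mathcal E(\hat\theta)\ge c\sqrt q\ge c\sqrt{s\log n/n}.$$

*The case $\lambda<\lambda_0$.* Put $d_i=\hat\pi_i-\pi_i$. For $k>s$ we have $\psi_k=\rho_k$ and $\hat\sigma_k=1$, so (13) gives $|\langle\mathbf R_k,w-d\rangle|\le n\lambda_0$. Each index in (E4) thus has $\langle\mathbf R_k,d\rangle\ge n\lambda_0$. By (E3),

$$Cn\sum_id_i^2\ge\sum_k\langle\mathbf R_k,d\rangle^2\ge\frac{n^{29/30}}{96}\,n^2\lambda_0^2,$$

so that $\sum_id_i^2\ge cn^{29/30}$.

On the other hand, $|d_i|\le|f_{\Delta_\perp}(X_i)|$ when $\zeta_i=0$, and $|d_i|\le1$ always. By (E1) and (E3),

$$\sum_id_i^2\le Cn|\Delta_\perp|_2^2+2nq .$$

Since $2nq\le n^{9/10}\log n$ and $n$ is large, we conclude that $|\Delta_\perp|_2^2\ge cn^{-1/30}$. By (12), $\mathcal E(\hat\theta)\ge cn^{-1/30}$. This is at least $c\sqrt{s\log n/n}$, because $s\le n^{9/10}$. □
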